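\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\newtheorem*{solomontheo}{Solomon's Theorem}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\DeclareMathOperator{\Rad}{Rad}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\QM}{\mathbb{Q}}

\begin{document}

\title[Descent algebras and the reflection representation]
{The Loewy length of Solomon's descent algebra via the reflection representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F55; Secondary 05E16}

\begin{abstract}
Bonnaf\'e and Pfeiffer proved that the descent algebra of an irreducible finite
Coxeter group of rank $n$ with central longest element has Loewy length
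$\lceil n/2\rceil$. Their lower bound treats the types separately, the
exceptional ones by computer. We obtain it from a single calculation in the
reflection representation: a simple root is multiplied by $\lceil n/2\rceil-1$
elements of the radical, and the outcome is a multiple of a row of Pascal's
triangle with alternating signs.
\end{abstract}

\maketitle

\section*{Introduction}

To a finite Coxeter system $(W,S)$ of rank $n\ge1$, Solomon \cite{solomon}
attached a $2^n$-dimensional subalgebra $\Sigma(W)$ of $\QM W$, the descent
algebra, and he determined its radical. The least $k\ge 1$ for which the $k$-th
power of this radical vanishes is the Loewy length $\LL(W)$. An automorphism
$\sigma$ of $W$ with $\sigma(S)=S$ acts on $\Sigma(W)$, and we write
$\LL(W,\sigma)$ for the Loewy length of the fixed subalgebra $\Sigma(W)^\sigma$.
One such automorphism is $\sigma_0$, conjugation by the longest element $w_0$.

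In type $A_n$ one has $\LL(W)=n$; see Atkinson \cite{atkinson}. The general
result is due to Bonnaf\'e and Pfeiffer \cite[\S5]{BP}.

\begin{maintheo}
If $W$ is irreducible, then $\lceil n/2\rceil\le\LL(W,\sigma)\le n$ for every
$\sigma$, and $\LL(W,\sigma)=\lceil n/2\rceil$ whenever $\sigma=\sigma_0$ or
$w_0$ is central. In particular, $\LL(W)=\lceil n/2\rceil$ if $w_0$ is central.
\end{maintheo}

The difficulty lies in the lower bound. In \cite{BP} it comes from Atkinson's
work in type $A$, from an induction with signed permutations in type $B$, from a
specially constructed restriction morphism in type $D$, and from {\sf CHEVIE} in
the exceptional types. Saliola \cite{saliola quiver} reproved the upper bound for
central $w_0$ by means of hyperplane arrangements, and in \cite{saliola D} he
found the sharp upper bound in type $D_n$, $n$ odd. Pfeiffer
\cite{pfeiffer,pfeiffer exc} gave an algorithm for quiver presentations of
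$\Sigma(W)$ and carried it out by computer for the exceptional groups. We know of
no earlier proof of the lower bound that avoids the separate calculations.

The purpose of this note is to give one. We show that a product of radical
elements is non-zero by letting it act on a simple root, so that the
calculation takes place in dimension $n$ and no lower order terms appear. The
classification of Coxeter graphs serves only to choose a path in the graph, and
Solomon's Theorem is the only result on descent algebras that the proof uses.
Section~1 fixes notation. Section~2 exhibits vectors on which the action of
$\Sigma(W)$ is easy to compute. The Theorem is proved in \S\S3.A--3.B. As a
complement, \S3.C recovers the other Loewy lengths given in \cite{BP}.

\medskip
\noindent{\sc Remark - }
Several ingredients have predecessors. The upper bound is the parity argument of
\cite{BP}, written without their change of basis. Our radical elements are
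modelled on those used in type $A$ in \cite{atkinson} and in type $B$ in
\cite[proof of Proposition 5.5]{BP}, where alternating binomial coefficients
already occur. The passage from $v$ to $v-v\cdot u$ in Lemma~\ref{difference} is
a version of Pfeiffer's difference operator, which he relates to right
multiplication in $\Sigma(W)$ \cite[\S\S7--9]{pfeiffer}. Primitive vectors
imitate Friedrichs' criterion for Lie elements (see \cite{AM} for its form for
arrangements). What we add is the use of the reflection representation, and the
resulting uniform calculation.

\section{Notation, preliminaries}

\subsection{Coxeter groups}
Let $V$ be the real reflection representation of $W$, with root system $\Phi$
consisting of unit vectors and with simple roots $\alpha_s$ $(s\in S)$. We make
$V$ a \emph{right} $\QM W$-module by setting $v\cdot w=w^{-1}(v)$.

For $J\subset S$, let $W_J$ be the subgroup generated by $J$, let $w_J$ be its
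longest element, and put $\Delta_J=\{\alpha_s\mid s\in J\}$,
$\Phi_J=W_J(\Delta_J)$ and
\[
X_J=\{w\in W\mid w(\alpha)>0\text{ for all }\alpha\in\Delta_J\}.
\]
Each element of $W$ is uniquely a product $yd$ with $y\in W_J$ and
$d\in X_J^{-1}$, and $W_J$ does not change the sign of any root outside
$\Phi_J$. For $I,J\subset S$, put
\[
N(J,I)=\{d\in W\mid \Delta_J\cdot d=\Delta_I\}.
\]
If $u\in N(J,J')$, then $J'=u^{-1}Ju$, and for all $I\subset S$ we have
\begin{equation}\label{groupoid}
u\,N(J',I)=N(J,I),\qquad N(I,J)\,u=N(I,J').
\end{equation}

\subsection{Solomon descent algebra}
For $I\subset K\subset S$, let $x_I^K\in\QM W$ be the sum of the elements of
$X_I\cap W_K$, and write $x_I=x_I^S$. Let $\Sigma(W)$ be the span of the $x_I$.
We need the following part of \cite{solomon}.

\begin{solomontheo}
The $x_I$ are linearly independent, and $\Sigma(W)$ is a subalgebra of $\QM W$
with unit $x_S$. Moreover:
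\begin{itemize}
\item[(a)] $x_Ix_J$ is a linear combination of the $x_P$ with $P\subset J$;
\item[(b)] if $I$ and $J$ are conjugate in $W$, then
$x_I-x_J\in\Rad\Sigma(W)$.
\end{itemize}
\end{solomontheo}

\section{Primitive vectors}

\subsection{General case}
Call $v\in V$ \emph{$J$-primitive} if $v\cdot x_P^J=0$ for every
$P\subsetneq J$.

\begin{lem}\label{action}
Let $I,J\subset K\subset S$ with $|I|\le|J|$. If $v$ is $J$-primitive, then
\[
v\cdot x_I^K=\sum_{d\in N(J,I)\cap W_K}v\cdot d .
\]
\end{lem}

\begin{proof}
For $d\in X_J^{-1}$, put $P(d)=\{t\in J\mid\alpha_t\in d(\Delta_I)\}$. Let
$\alpha\in\Delta_I$. If $d(\alpha)\notin\Phi_J$, then $W_J$ preserves the sign of
$d(\alpha)$. If $d(\alpha)\in\Phi_J$, then $\alpha$ is a combination, with
coefficients of one sign, of the positive roots $d^{-1}(\alpha_t)$, $t\in J$.
Being simple, it is one of them, so $d(\alpha)\in\Delta_{P(d)}$. Hence, for
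$y\in W_J$, we have $yd\in X_I$ if and only if $d\in X_I$ and $y\in X_{P(d)}$.
This gives the classical decomposition (cf.\ \cite[2.1.9]{GP})
\[
x_I^K=\sum_{d\in X_J^{-1}\cap X_I\cap W_K}x_{P(d)}^J\,d .
\]
The terms with $P(d)\ne J$ annihilate $v$. Since $|I|\le|J|$, the condition
$P(d)=J$ means that $d\in N(J,I)$. Finally, $N(J,I)\subset X_J^{-1}\cap X_I$ and
$x_J^J=1$.
\end{proof}

\begin{lem}\label{difference}
Let $J,J'\subset K\subset S$ with $|K|=|J|+1$, and let $u\in N(J,J')\cap W_K$. If
$v$ is $J$-primitive, then $v-v\cdot u$ is $K$-primitive.
\end{lem}

\begin{proof}
Conjugation by $u$ identifies the Coxeter systems $(W_J,J)$ and $(W_{J'},J')$, so
$v\cdot u$ is $J'$-primitive. If $P\subsetneq K$, then $|P|\le|J|$, and
Lemma~\ref{action} and \eqref{groupoid} give
\[
(v\cdot u)\cdot x_P^K=\sum_{d\in N(J',P)\cap W_K}v\cdot ud
=\sum_{d\in N(J,P)\cap W_K}v\cdot d=v\cdot x_P^K. \qedhere
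\]
\end{proof}

\subsection{Strings}
A \emph{string} of length $k\ge1$ is a sequence $J=(s_1,\dots,s_k)$ of distinct
elements of $S$ such that $s_is_j$ has order $3$ if $|i-j|=1$ and order $2$ if
$|i-j|>1$. We use the same letter for its underlying set, and we write $[i,j]$
for the substring $(s_i,\dots,s_j)$. Put
\[
v_J=\sum_{i=1}^k(-1)^{i-1}\binom{k-1}{i-1}\alpha_{s_i}.
\]
For $k\ge2$, Pascal's rule reads
\begin{equation}\label{pascal}
v_{[1,k]}=v_{[1,k-1]}-v_{[2,k]}.
\end{equation}
Since $s_is_{i+1}(\alpha_{s_i})=\alpha_{s_{i+1}}$, the element
$u=s_k\cdots s_2s_1$ of $W_J$ shifts the string:
\begin{equation}\label{shift}
\alpha_{s_i}\cdot u=\alpha_{s_{i+1}}\qquad(1\le i<k).
\end{equation}
Repeating such shifts shows that $N(I,I')\ne\varnothing$ for any two substrings
$I$, $I'$ of $J$ of equal length. In particular, $x_I-x_{I'}\in\Rad\Sigma(W)$.

\begin{coro}\label{odd}
For every string $J$, the vector $v_J$ is $J$-primitive. If $I$ and $J$ are
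strings of the same odd length, then
\[
v_J\cdot x_I=|N(J,I)|\,v_I .
\]
\end{coro}

\begin{proof}
In length $1$, primitivity says that $\alpha_s\cdot(1+s)=0$. In length $k\ge2$,
we have $v_{[1,k]}=v_{[1,k-1]}-v_{[1,k-1]}\cdot u$ by \eqref{pascal} and
\eqref{shift}, so primitivity follows by induction from Lemma~\ref{difference}.

An element $d\in N(J,I)$ preserves angles, so it maps the roots of $J$ to those
of $I$ either in order or in reverse order. In odd length the coefficients of
$v_J$ form a palindrome, so $v_J\cdot d=v_I$ in both cases. Now apply
Lemma~\ref{action} with $K=S$.
\end{proof}

\section{Loewy length of $\Sigma(W)$}

\subsection{Upper bound}
Let $\Sigma_k$ be the span of the $x_J$ with $|J|\le k$, so that
$\Sigma_n=\Sigma(W)$ and $\Sigma_k=0$ for $k<0$. The set $w_0X_J$ consists of the
elements that make every root of $\Delta_J$ negative. By inclusion--exclusion,
$w_0x_J=\sum_{P\subset J}(-1)^{|P|}x_P$. Thus left multiplication by $w_0$ acts
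on $\Sigma_k/\Sigma_{k-1}$ as $(-1)^k$.

\begin{lem}\label{parity}
Let $a\in\Sigma(W)$ be nilpotent and let $J\subset S$ have $k$ elements. Then
$ax_J\in\Sigma_{k-1}$. If moreover $w_0ax_J=aw_0x_J$, then
$ax_J\in\Sigma_{k-2}$.
\end{lem}

\begin{proof}
By Solomon's Theorem (a), left multiplication by $a$ is triangular in the basis
$(x_P)$ with respect to inclusion. Its diagonal entries vanish because $a$ is
nilpotent. This proves the first claim, for all $J$. Consequently, modulo
$\Sigma_{k-2}$,
\[
w_0ax_J\equiv(-1)^{k-1}ax_J\qquad\text{and}\qquad aw_0x_J\equiv(-1)^kax_J,
\]
which proves the second.
\end{proof}

\begin{prop}\label{upper}
We have $\LL(W,\sigma)\le n$. If $\sigma=\sigma_0$ or $w_0$ is central, then
$\LL(W,\sigma)\le\lceil n/2\rceil$.
\end{prop}

\begin{proof}
Let $R=\Rad(\Sigma(W)^\sigma)$ and $j\ge1$. By Lemma~\ref{parity},
$R^j=R^jx_S\subset\Sigma_{n-j}$. Under the additional hypothesis, $R$ commutes
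with $w_0$, so $R^j\subset\Sigma_{n-2j}$. It remains to note that
$\Sigma_0=\QM x_\varnothing$ has no non-zero nilpotent element, as
$x_\varnothing^2=|W|x_\varnothing$.
\end{proof}

\subsection{Lower bound}
From now on $W$ is irreducible, and $r=\lceil n/2\rceil-1$. Thus $2r<n$.

\begin{lem}\label{path}
If $r\ge1$, there is a string $(s_1,\dots,s_{2r})$ such that no automorphism of
the Coxeter graph sends any of $s_2,\dots,s_{2r}$ to $s_1$.
\end{lem}

\begin{proof}
If the graph is a path, read it from an end whose edge has label $3$. The first
$2r$ vertices form a string (in types $F_4$, $H_3$ and $H_4$ we have $r=1$), and
this string misses the other end.

Otherwise, start at the end of a longest arm and continue through the branch
vertex along a second longest arm. This is a string of length $n-1$; keep its
first $2r$ terms. In types $D_4$ and $E_6$, the only end vertex kept is $s_1$. In
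the remaining types, every automorphism fixes $s_1$.
\end{proof}

\begin{prop}\label{lower}
We have $\LL(W,\sigma)\ge\lceil n/2\rceil$ for every $\sigma$.
\end{prop}

\begin{proof}
We need a non-zero product of $r$ elements of the radical, so we may assume that
$r\ge1$. Take a string as in Lemma~\ref{path}. Suppose first that $\sigma=1$, and
define $r$ elements of $\Rad\Sigma(W)$ by
\begin{align*}
a_k&=x_{[1,k]}-2x_{[2,k+1]}+x_{[3,k+2]}\qquad(k=1,3,\dots,2r-3),\\
a_{2r-1}&=x_{[1,2r-1]}-x_{[2,2r]}.
\end{align*}
Let $k$ be odd, let $J=[1,k]$ and put $c_k=|N(J,J)|>0$. By Corollary~\ref{odd}
and \eqref{groupoid}, every substring $I$ of length $k$ satisfies
\begin{equation}\label{step}
v_J\cdot x_I=c_k\,v_I .
\end{equation}
So \eqref{pascal} gives $v_{[1,k]}\cdot a_k=c_kv_{[1,k+2]}$ for $k\le2r-3$, and
$v_{[1,2r-1]}\cdot a_{2r-1}=c_{2r-1}v_{[1,2r]}$. Therefore
\begin{equation}\label{product}
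v_{[1,1]}\cdot a_1a_3\cdots a_{2r-1}=c_1c_3\cdots c_{2r-1}\,v_{[1,2r]}\ne0 .
\end{equation}

For arbitrary $\sigma$, we sum over the group $\Gamma=\langle\sigma\rangle$. Put
$\bar x_I=\sum_{\gamma\in\Gamma}x_{\gamma I}$ and
$\bar v_I=\sum_{\gamma\in\Gamma}v_{\gamma I}$. With $I$ and $J$ as above, we have
$|N(\gamma J,\delta I)|=|N(\delta^{-1}\gamma J,J)|$ for $\gamma,\delta\in\Gamma$,
so Corollary~\ref{odd} gives
\[
\bar v_J\cdot\bar x_I=\sum_{\gamma,\delta\in\Gamma}|N(\gamma J,\delta I)|\,
v_{\delta I}=\bar c_k\,\bar v_I,\qquad\text{where }
\bar c_k=\sum_{\gamma\in\Gamma}|N(\gamma J,J)|>0 .
\]
Thus \eqref{step}, and with it the equality in \eqref{product}, holds with bars
throughout. The factors $\bar a_k=\sum_{\gamma\in\Gamma}\gamma(a_k)$ lie in
$\Sigma(W)^\sigma\cap\Rad\Sigma(W)$. This is a nilpotent ideal of
$\Sigma(W)^\sigma$, so it is contained in $\Rad(\Sigma(W)^\sigma)$. Finally,
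$\bar v_{[1,2r]}\ne0$: by Lemma~\ref{path}, its coefficient on $\alpha_{s_1}$ is
the number of elements of $\Gamma$ that fix $s_1$.
\end{proof}

Propositions \ref{upper} and \ref{lower} together prove the Theorem.

\begin{exam}
In types $E_7$ and $E_8$ we have $r=3$. Up to positive factors, the coordinates
along the string change as follows:
\[
(1)\overset{a_1}{\longmapsto}(1,-2,1)\overset{a_3}{\longmapsto}(1,-4,6,-4,1)
\overset{a_5}{\longmapsto}(1,-5,10,-10,5,-1).
\]
The calculation is identical in types $B_7$, $B_8$ and $D_8$.
\end{exam}

\subsection{Non-central longest element}
The Theorem leaves open the exact value of $\LL(W,\sigma)$ only when $\sigma=1$
and $W$ is of type $A_n$ $(n\ge2)$, $I_2(2m+1)$, $D_{2r+1}$ or $E_6$. The same
lemmas apply to these groups.

\begin{prop}\label{noncentral}
The Loewy length $\LL(W)$ equals $n$ in type $A_n$, equals $2$ in type
$I_2(2m+1)$, is at least $r+2$ in type $D_{2r+1}$ $(r\ge2)$, and equals $5$ in
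type $E_6$.
\end{prop}

\begin{proof}
Write $R=\Rad\Sigma(W)$. In type $I_2(2m+1)$ the two generators are conjugate, so
$R\ne0$, and Proposition~\ref{upper} applies.

In type $A_n$, all of $S$ is a string. No permutation reverses a substring of
length at least $2$, since none sends $e_i-e_{i+1}$ and $e_{i+1}-e_{i+2}$ to
$e_{j+1}-e_{j+2}$ and $e_j-e_{j+1}$ respectively. Hence the formula of
Corollary~\ref{odd}, and with it \eqref{step}, holds in even length too. So
$v_{[1,k]}\cdot(x_{[1,k]}-x_{[2,k+1]})=c_kv_{[1,k+1]}$ for $1\le k<n$, and
$R^{n-1}\ne0$. Proposition~\ref{upper} gives $R^n=0$.

For the last two types, recall that if $K$ is a maximal proper subset of $S$,
then $1$ and $w_Kw_0$ are the only elements $d$ with
$\Delta_K\cdot d\subset\Delta_S$ \cite[2.3.2]{GP}. Suppose that
$K'=\sigma_0(K)$ differs from $K$, and let $v$ be a $K$-primitive combination of
$\Delta_K$ in which every root of $\Delta_K$ occurs. Then $x_K-x_{K'}\in R$, and
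Lemma~\ref{action} gives
\begin{equation}\label{last}
v\cdot(x_K-x_{K'})=v-v\cdot w_Kw_0\ne0,
\end{equation}
because $v\cdot w_Kw_0$ lies in the span of $\Delta_{K'}$ and $v$ does not. In
type $D_{2r+1}$, take $K=[1,2r]$ and $v=v_K$. Then \eqref{product} and
\eqref{last} show that $R^{r+1}\ne0$.

In type $E_6$, number the generators $t_1,\dots,t_6$ and the simple roots
$\alpha_1,\dots,\alpha_6$ so that $(t_1,t_3,t_4,t_5,t_6)$ is a string and $t_2$
is joined to $t_4$. Let $J=(t_1,t_3,t_4,t_5)$. By \eqref{product},
$v_J\in V\cdot R^2$. The group $N(J,J)\simeq N_W(W_J)/W_J$ has order $2$
\cite{howlett}. Its generator is the reflection in the highest root, which is
orthogonal to $\Delta_J$, so $N(J,J)$ fixes $v_J$. Put $K=\{t_1,\dots,t_5\}$,
$J'=\{t_1,\dots,t_4\}$ and $u=w_Jw_K\in N(J,J')$. Lemma~\ref{action} gives
$v_J\cdot(x_J-x_{J'})=2v$, where
\[
v=v_J-v_J\cdot u=2\alpha_1-\alpha_2-6\alpha_3+6\alpha_4-\alpha_5 .
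\]
So $v\in V\cdot R^3$. It is $K$-primitive by Lemma~\ref{difference}, and
\eqref{last} shows that $R^4\ne0$.

It remains to see that $R^5=0$ in type $E_6$. By Lemma~\ref{parity},
$R^4\subset\Sigma_2$ and $R\Sigma_1\subset\Sigma_0$, so it suffices to show that
$ax_I\in\Sigma_0$ for $a\in R$ and $|I|=2$. Some $g\in W$ acts as $-1$ on
$\Delta_I$. Indeed, if the elements of $I$ commute, take $g=w_I$. If not, shifts
\eqref{shift} carry $\Delta_I$ to $\{\alpha_3,\alpha_4\}$, and we take a
conjugate of the longest element of the parabolic subgroup of type $D_4$. Then
$w_0X_P=X_Pg$ for all $P\subset I$, so Solomon's Theorem (a) gives
$w_0ax_I=ax_Ig=aw_0x_I$. Lemma~\ref{parity} completes the proof.
\end{proof}

\subsection{Conclusion}
For irreducible $W$ of rank $n$, the Loewy lengths are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|}
\hline
W & \sigma & \LL(W,\sigma)\\
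\hline\hline
w_0\text{ central} & \text{any} & \lceil n/2\rceil\\
w_0\text{ not central} & \sigma_0 & \lceil n/2\rceil\\
\hline
A_n & 1 & n\\
D_n,\ n\ge5\text{ odd} & 1 & (n+3)/2\\
E_6 & 1 & 5\\
I_2(2m+1) & 1 & 2\\
\hline
\end{array}
\]
Everything in this table has been proved above, except the upper bound
$(n+3)/2$ in type $D_n$, $n$ odd. That bound was conjectured in \cite{BP} and
proved by Saliola \cite{saliola D}.

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Topics in hyperplane arrangements},
Math. Surveys Monogr. \textbf{226}, Amer. Math. Soc., 2017.

\bibitem{atkinson} M. D. Atkinson, Solomon's descent algebra revisited,
\emph{Bull. London Math. Soc.} \textbf{24} (1992), 545--551.

\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer, Around Solomon's descent algebras,
\emph{Algebr. Represent. Theory} \textbf{11} (2008), 577--602;
arXiv:math/0601317.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups
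and Iwahori--Hecke algebras}, London Math. Soc. Monogr. (N.S.) \textbf{21},
Oxford University Press, 2000.

\bibitem{howlett} R. B. Howlett, Normalizers of parabolic subgroups of reflection
groups, \emph{J. London Math. Soc.} (2) \textbf{21} (1980), 62--80.

\bibitem{pfeiffer} G. Pfeiffer, A quiver presentation for Solomon's descent
algebra, \emph{Adv. Math.} \textbf{220} (2009), 1428--1465.

\bibitem{pfeiffer exc} G. Pfeiffer, Quiver presentations for descent algebras of
exceptional type, arXiv:0810.2743.

\bibitem{saliola quiver} F. V. Saliola, On the quiver of the descent algebra,
\emph{J. Algebra} \textbf{320} (2008), 3866--3894.

\bibitem{saliola D} F. V. Saliola, The Loewy length of the descent algebra of
type $D$, arXiv:0708.4070.

\bibitem{solomon} L. Solomon, A Mackey formula in the group ring of a Coxeter
group, \emph{J. Algebra} \textbf{41} (1976), 255--264.

\end{thebibliography}

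\end{document}
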